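\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\pro}{Pro}
\DeclareMathOperator{\row}{Row}
\newcommand{\inc}[2]{\mathrm{Inc}^{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:word}}
\newtheorem*{MainB}{Theorem~\ref{thm:orbits}}
\newtheorem*{MainC}{Corollary~\ref{cor:cf}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Short rowmotion orbits on the product of three chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1993, D.~Fon-Der-Flaass found the sizes of the rowmotion orbits on a product of two chains. In 1995, he and P.~Cameron conjectured that on a product of three chains $[a]\times[b]\times[c]$, every orbit size is a multiple of $q=a+b+c-1$ when $q$ is prime. In 2020, R.~Patrias and O.~Pechenik proved this by showing that no orbit size is coprime to $q$.

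In this paper, we settle the divisibility problem for every $q$. Suppose $c\le a,b$. We show that all orbit sizes are multiples of $q$ if and only if $q$ is coprime to $a(a+1)\cdots(a+c-1)$. More generally, for $d\mid q$, some orbit size divides $q/d$ if and only if $d$ divides one of $a,a+1,\dots,a+c-1$, and every orbit size is a multiple of an orbit size that divides $q$. The proof passes to promotion of increasing labelings and constructs a rotating binary word whose number of ones lies between $a$ and $a+c-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $J(P)$ be the set of order ideals of a finite poset $P$. \emph{Rowmotion} is the permutation $\row$ of $J(P)$ that sends $I$ to the ideal generated by $\min(P\setminus I)$. We study it on the box $B_{a,b,c}=[a]\times[b]\times[c]$, whose order ideals are plane partitions. The orbit of the empty ideal has size $q=a+b+c-1$. Other orbits may be longer or shorter, and we determine exactly how far their sizes can fail to be divisible by $q$.

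Our approach comes from K.~Dilks, J.~Striker, and C.~Vorland~\cite{DSV} and the earlier work of Dilks, O.~Pechenik, and Striker~\cite{DPS}. One replaces rowmotion by promotion of increasing labelings, factors promotion into Bender--Knuth involutions, and projects it to the rotation of a binary word. The word used in those papers records which labels occur, and its number of ones can vary widely. We replace it by a word whose number of ones is confined to an interval of $c$ integers.

Subsection~\ref{sub:main} states the results, and Subsection~\ref{sub:history} reviews the earlier work.

\subsection{Main results}\label{sub:main}
Throughout, $a,b,c$ are positive integers and $q=a+b+c-1$.

\begin{definition}
Let $\inc{q}{c\times a}$ be the set of \emph{increasing tableaux} with $c$ rows and $a$ columns: arrays with entries in $[q]$ that strictly increase along rows and down columns. For $1\le t<q$, the \emph{Bender--Knuth involution} $\rho_t$ simultaneously changes to $t+1$ each entry $t$ not adjacent to a $t+1$, and changes to $t$ each entry $t+1$ not adjacent to a $t$. \emph{Promotion} is $\pro=\rho_{q-1}\circ\cdots\circ\rho_1$.
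\end{definition}

Promotion on $\inc{q}{c\times a}$ has the same orbit sizes as rowmotion on $J(B_{a,b,c})$; see Theorem~\ref{thm:bij}.

\begin{definition}
For $T\in\inc{q}{c\times a}$ and $m\in[q]$, let $N_m(T)$ be the number of $i\in\{0,\dots,q-1\}$ such that $m$ lies in the first row of $\pro^i(T)$.
\end{definition}

Since $\sum_m N_m(T)=qa$, some $N_m(T)$ is at least $a$. Our \textbf{first main result} bounds the last of these from above.

\begin{MainA}
Let $T\in\inc{q}{c\times a}$, and let $m$ be the largest label with $N_m(T)\ge a$. Then $N_m(T)\le a+c-1$.
\end{MainA}

The times at which this label lies in the first row form the binary word mentioned above. Our \textbf{second main result} says that this word is the only obstruction to short orbits.

\begin{MainB}
Suppose $c\le a,b$ and $q=dg$, with $d,g$ positive integers. The following are equivalent.
\begin{enumerate}
\item Some rowmotion orbit on $J(B_{a,b,c})$ has a size $k$ for which $\gcd(k,q)$ divides $g$.
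\item Some rowmotion orbit on $J(B_{a,b,c})$ has size dividing $g$.
\item The integer $d$ divides one of $a,a+1,\dots,a+c-1$.
\end{enumerate}
When these hold, there is an orbit of size exactly $g$, except possibly when $g=4$ and $c>d$.
\end{MainB}

Our \textbf{third main result} follows. Its first part identifies all boxes that satisfy the conclusion of the Cameron--Fon-Der-Flaass conjecture.

\begin{MainC}
Suppose $c\le a,b$, and consider rowmotion on $J(B_{a,b,c})$.
\begin{enumerate}
\item Every orbit size is a multiple of $q$ if and only if $\gcd\bigl(q,\,a(a+1)\cdots(a+c-1)\bigr)=1$.
\item The smallest orbit size is $q/\max_{0\le i<c}\gcd(q,a+i)$.
\item Every orbit size is a multiple of an orbit size that divides $q$.
\end{enumerate}
\end{MainC}

\begin{example}
For the $11\times11\times4$ box, $q=25$ is coprime to $11,12,13,14$, so every orbit size is a multiple of $25$. The theorem of \cite{PP} gives divisibility by $5$.

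For the $3\times3\times3$ box, $q=8$, and we may take $d=4$, although $4$ divides no side of the box. Indeed, promotion exchanges
\[
\begin{matrix}1&2&4\\3&4&6\\5&7&8\end{matrix}
\qquad\text{and}\qquad
\begin{matrix}1&3&5\\2&5&7\\4&6&8\end{matrix}\;.
\]
Here $(N_1,\dots,N_8)=(8,4,4,4,4,0,0,0)$. The label in Theorem~\ref{thm:word} is $m=5$, and $3\le N_5\le 5$.
\end{example}

\textbf{The remaining sections are arranged as follows.} In Section~\ref{sec:paths}, we express the first rows of all the tableaux in an orbit through extremal lattice paths in one tableau. In Section~\ref{sec:word}, we use these paths to prove Theorem~\ref{thm:word}. In Section~\ref{sec:converse}, we construct short orbits and prove Theorem~\ref{thm:orbits} and Corollary~\ref{cor:cf}.

\subsection{A brief history of orbit sizes}\label{sub:history}

\subsubsection{Two chains}
A.~Brouwer and A.~Schrijver~\cite{BS} showed that rowmotion on $J([a]\times[b])$ has order $a+b$. D.~Fon-Der-Flaass then found the orbit sizes.

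\begin{theorem}[\cite{F}]\label{thm:F}
The sizes of the rowmotion orbits on $J([a]\times[b])$ are the numbers $(a+b)/d$, where $d$ divides both $a$ and $b$.
\end{theorem}

One explanation is the \emph{Stanley--Thomas word}~\cite{Stanley,PR}, which turns rowmotion into rotation of binary words of length $a+b$ with exactly $a$ ones. The case $c=1$ of Theorem~\ref{thm:orbits} gives the list of sizes in Theorem~\ref{thm:F}.

\subsubsection{Three chains}
For $c=2$, P.~Cameron and Fon-Der-Flaass~\cite{CF} showed that rowmotion has order $q$. The full orbit structure in that case is known from work of Striker and N.~Williams~\cite{SW} and of D.~Rush and X.~Shi~\cite{RS}. Cameron and Fon-Der-Flaass conjectured that for any box with $q$ prime, all orbit sizes are multiples of $q$. They proved this when one side is long compared with the other two, and the range was enlarged in \cite{DPS}. R.~Patrias and Pechenik proved the conjecture in the following stronger form.

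\begin{theorem}[\cite{PP}]\label{thm:PP}
If $k$ is the size of a rowmotion orbit on $J(B_{a,b,c})$, then $\gcd(k,q)>1$.
\end{theorem}

Pechenik~\cite{Pmin} extended this to products of a minuscule poset with a chain. To our knowledge, Theorem~\ref{thm:PP} has been the strongest divisibility statement valid for all boxes. For composite $q$, it leaves open how small $\gcd(k,q)$ can be. It is the case $g=1$ of Theorem~\ref{thm:orbits}, since $q>a+c-1$, and we do not use it in our proof.

\subsubsection{Increasing labelings and resonance}
The next theorem was proved in \cite{DPS} for the $K$-promotion operator of~\cite{P14}, which is defined by jeu de taquin. It was extended in \cite{DSV} to increasing labelings of arbitrary finite posets.

\begin{theorem}[{\cite[Theorem 4.4]{DPS}, \cite[Corollary 4.2]{DSV}}]\label{thm:bij}
There is a bijection $J(B_{a,b,c})\to\inc{q}{c\times a}$ that carries $\row$ to $\pro$.
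\end{theorem}

We also need the jeu de taquin description of $\pro$~\cite[Theorem 3.8]{DSV}. Empty the cell labeled $1$, if there is one. For $t=2,\dots,q$ in turn, simultaneously put $t$ in every empty cell adjacent to a $t$ and empty every $t$ adjacent to an empty cell. Finally, fill the empty cells with $q+1$ and subtract $1$ from every entry. It follows that promotion rotates the \emph{binary content}, the word of length $q$ recording which labels occur. This is the basic example of \emph{resonance}~\cite{DPS,DSV}.

Two further results lie behind Section~\ref{sec:paths}. H.~Thomas and A.~Yong~\cite{TY} showed that $K$-jeu de taquin preserves the length of a longest increasing subsequence of the reading word. Pechenik~\cite{Pframes} showed that $\pro^q$ fixes the boundary entries of a rectangular increasing tableau. We rederive the cases we need, together with a companion formula for minimal paths. Following labels through the rows along an orbit is also the idea behind the promotion digraphs of~\cite{PPS}.

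\section{Extremal paths and promotion}\label{sec:paths}
In this section, we define a maximum and a minimum over lattice paths, show that promotion preserves both, and combine them into one periodic function.

\subsection{Rising and falling paths}
Fix $T\in\inc{q}{c\times a}$. For a \emph{row} $r\in[c]$ and a \emph{time} $t\in\{0,\dots,q\}$, let $\nu(r,t)$ be the number of entries at most $t$ in row $r$. Row $1$ is on top. For any function $F$, write $\Delta F(r,t)=F(r,t)-F(r,t-1)$, and put $x=\Delta\nu$. Thus $x(r,t)=1$ if $t$ lies in row $r$, and $x(r,t)=0$ otherwise. Since columns strictly increase,
\begin{equation}\label{eq:strict}
\nu(r+1,t)\le\nu(r,t-1)\le\nu(r,t).
\end{equation}

\begin{definition}
A \emph{horizontal step} $(r,t-1)\to(r,t)$ has weight $x(r,t)$. A \emph{vertical step} $(r+1,t)\to(r,t)$ and a \emph{diagonal step} $(r,t-1)\to(r+1,t)$ have weight $0$. A \emph{rising path} uses horizontal and vertical steps. A \emph{falling path} uses horizontal and diagonal steps.

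For $0\le i\le j\le q$, let $U_T(i,j)$ be the maximum weight of a rising path from time $i$ to time $j$, and let $D_T(i,j)$ be the minimum weight of a falling path from time $i$ to time $j$. The first and last rows of the paths are arbitrary.
\end{definition}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item A rising path from $X$ to $Y$ has weight at most $\nu(Y)-\nu(X)$. A falling path from $X$ to $Y$ has weight at least $\nu(Y)-\nu(X)$, with equality if $\nu$ is unchanged along each diagonal step.
\item $U_T(0,j)=\nu(1,j)$, $\;U_T(i,q)=a-\nu(c,i)$, $\;D_T(0,j)=\nu(c,j)$, and $D_T(i,q)=a-\nu(1,i)$.
\item $U_T(i,j)$ is attained by a path from $(c,i)$ to $(1,j)$. If $j-i\ge c-1$, then $D_T(i,j)$ is attained by a path from $(1,i)$ to $(c,j)$.
\item For $1\le j\le q$, the difference $U_T(0,j)-U_T(1,j)$ is $0$ or $1$, and it weakly decreases with $j$.
\end{enumerate}
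\end{lemma}

\begin{proof}
Part (1) follows from \eqref{eq:strict}. It gives $U_T(i,j)\le\nu(1,j)-\nu(c,i)$ and $D_T(i,j)\ge\nu(c,j)-\nu(1,i)$. When $i=0$ or $j=q$, paths along row $1$ or row $c$ attain these bounds, proving (2).

For (3), extend a rising path by vertical steps. Next, suppose $j-i\ge c-1$ and a falling path starts below row $1$. It must have a horizontal step. Replace its initial part, through the first horizontal step, by diagonal steps starting one row higher. The weight does not increase. Repeat this, and treat the other end in the same way.

For (4), a rising path collects at most $1$ between times $0$ and $1$, so the difference is $0$ or $1$. Optimal rising paths from $(c,0)$ to $(1,j+1)$ and from $(c,1)$ to $(1,j)$ share a vertex. Exchanging their tails gives $U_T(0,j+1)+U_T(1,j)\le U_T(0,j)+U_T(1,j+1)$.
\end{proof}

\subsection{Invariance under promotion}
The statement about $U$ in the next proposition is a case of the theorem of Thomas and Yong mentioned above.

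\begin{proposition}\label{prop:inv}
For $1\le i\le j\le q$, we have
\[
U_{\pro(T)}(i-1,j-1)=U_T(i,j)\qquad\text{and}\qquad D_{\pro(T)}(i-1,j-1)=D_T(i,j).
\]
\end{proposition}

\begin{proof}
For $t\in[q]$, put $T_t=\rho_{t-1}\circ\cdots\circ\rho_1(T)$. Its entries at most $t$ occupy the same cells as those of $T$, and its entries less than $t$ agree with those of $\pro(T)$. Let $\mu(r,t)$ count the entries less than $t$ in row $r$ of $\pro(T)$. Then $\varepsilon=\nu-\mu$ equals $1$ at $(r,t)$ if $t$ lies in row $r$ of $T_t$, and equals $0$ otherwise. We have three facts.
\begin{enumerate}
\item[(S1)] If $\varepsilon(r,t-1)=1$ and $\varepsilon(r,t)=0$, then $r<c$, $\varepsilon(r+1,t)=1$, and $\nu(r+1,t)=\nu(r,t-1)=\nu(r,t)$.
\item[(S2)] If $\varepsilon(r,t-1)=0$ and $\varepsilon(r,t)=1$, then $r>1$, $\varepsilon(r-1,t-1)=1$, and $\mu(r-1,t-1)=\mu(r,t)=\mu(r,t-1)$.
\item[(S3)] $\nu(r+1,t)\le\mu(r,t)$.
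\end{enumerate}
In (S1), $\rho_{t-1}$ leaves unchanged the entry $t-1$ in row $r$ of $T_{t-1}$. So this entry is adjacent to a $t$, which is also unchanged and must lie directly below it. In (S2), $\rho_{t-1}$ leaves unchanged an entry $t$ in row $r$, so there is a $t-1$ directly above it. Fact (S3) holds because $T_t$ is increasing.

We compare the weights $x=\Delta\nu$ and $y=\Delta\mu=x-\Delta\varepsilon$ between times $i$ and $j$. Write $U_x,U_y,D_x,D_y$ for the four extrema. The reflection $(r,t)\mapsto(c+1-r,q+1-t)$, together with $(\nu,\mu)\mapsto(a-\mu,a-\nu)$, exchanges $x$ with $y$ and (S1) with (S2). It preserves (S3), the inequalities \eqref{eq:strict} for both $\nu$ and $\mu$, and both classes of paths, read backward. It therefore suffices to deduce $U_y\ge U_x$ and $D_y\le D_x$ from these properties.

\smallskip
\textbf{Rising paths.} Take an $x$-optimal path from $(c,i)$ to $(1,j)$. Say it runs along row $r$ from time $t_r$ to time $t_{r-1}$, where $i=t_c\le\cdots\le t_0=j$. Call $r$ \emph{bad} if $\varepsilon(r,t_r)=0$ and $\varepsilon(r,t_{r-1})=1$. The $y$-weight of the path is at least $U_x$ minus the number of bad rows. It also equals
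\[
\mu(1,j)-\mu(c,i)-\sum_{r=2}^c\bigl(\mu(r-1,t_{r-1})-\mu(r,t_{r-1})\bigr).
\]
Let $r$ be bad. By (S2), $r>1$ and there is a time $t'$ with $t_r\le t'<t_{r-1}$ and $\mu(r-1,t')=\mu(r,t')$. By (S3), the summand indexed by $r$ is at least $1$. For every bad $r$, replace $t_{r-1}$ by the corresponding $t'$. The times remain ordered, and each replacement raises the $y$-weight by at least $1$. Hence $U_y\ge U_x$.

\smallskip
\textbf{Falling paths.} Call a horizontal step an \emph{exit} if $\varepsilon$ drops from $1$ to $0$ along it. A path without exits has $y$-weight at most its $x$-weight. So it is enough to find an $x$-optimal falling path without exits.

Suppose an $x$-optimal path $\pi$ has its first exit starting at the vertex $X$. Define a falling path $\chi$ from $X$ to time $j$ by stepping horizontally when that is not an exit, and diagonally otherwise. By (S1), $\varepsilon=1$ throughout $\chi$, and $\nu$ is unchanged along its diagonal steps. Immediately after $X$, the path $\chi$ is below $\pi$. If they meet again, replace $\pi$ by $\chi$ between $X$ and their next meeting. If they do not, then $\chi$ ends below $\pi$, at a vertex with a weakly smaller value of $\nu$, and we replace all of $\pi$ after $X$ by $\chi$. By Lemma~\ref{lem:basic}(1), the $x$-weight does not increase in either case. The first exit, if there still is one, now occurs later. Repeating this removes all exits.
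\end{proof}

\subsection{The first row along an orbit}

\begin{definition}
For integers $i\le j\le i+q$, let $\ell(i,j)$ be the number of entries at most $j-i$ in the first row of $\pro^i(T)$. For $s\le j<s+q$, put $\kappa_s(j)=\ell(s-1,j)-\ell(s,j)$.
\end{definition}

\begin{proposition}\label{prop:ell}
The following hold.
\begin{enumerate}
\item The first rows of $\pro^i(T)$ and $\pro^{i+q}(T)$ agree. Equivalently, $\ell(i+q,j+q)=\ell(i,j)$.
\item For $0\le i\le j\le q$, we have $\ell(i,j)=U_T(i,j)$ and $\ell(j,i+q)=a-D_T(i,j)$.
\item Each $\kappa_s(j)$ is $0$ or $1$, and $\kappa_s(j)$ weakly decreases with $j$.
\item $N_m(T)=\sum_{s=1}^q\kappa_s(s+m-1)$. In particular, $N_1(T)\ge\cdots\ge N_q(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\le i\le j\le q$. Iterating Proposition~\ref{prop:inv} in both directions and using Lemma~\ref{lem:basic}(2), we obtain
\[
U_T(i,j)=U_{\pro^i(T)}(0,j-i)=\ell(i,j),\qquad
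D_T(i,j)=D_{\pro^{j-q}(T)}(i+q-j,q)=a-\ell(j-q,i).
\]
Since $U_T(i,q)=a-D_T(0,i)$, it follows that $\ell(i,q)=\ell(i-q,0)$. Applying this to every tableau in the orbit gives (1), and then (2). Part (3) is Lemma~\ref{lem:basic}(4) for $\pro^{s-1}(T)$. Finally,
\[
N_m(T)=\sum_{i=0}^{q-1}\bigl(\ell(i,i+m)-\ell(i,i+m-1)\bigr).
\]
Shifting the index of the subtracted terms by one, using (1), gives (4).
\end{proof}

\section{A rotating binary word}\label{sec:word}
This section is devoted to the following theorem and its corollary.

\begin{theorem}\label{thm:word}
Let $T\in\inc{q}{c\times a}$, and let $m$ be the largest label with $N_m(T)\ge a$. Then $N_m(T)\le a+c-1$.
\end{theorem}

\begin{corollary}\label{cor:word}
There is a map from $J(B_{a,b,c})$ to binary words of length $q$ with between $a$ and $a+c-1$ ones that carries rowmotion to rotation.
\end{corollary}

The proof has two parts. In Subsection~\ref{sub:pot}, we construct functions on the grid of rows and times that certify the optimality of many paths at once. In Subsection~\ref{sub:count}, we show that a counterexample would yield $c+1$ optimal paths, each of which needs its own row.

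\subsection{Potentials}\label{sub:pot}
The recursions below are of the kind used for last passage percolation and queues in series; see~\cite{OY}.

\begin{definition}
A \emph{staircase} is a function $v:\{0,\dots,q\}\to\mathbb Z$ with $v(0)=0$ and all increments $\Delta v(t)$ in $\{0,1\}$. Given $v$, set
\[
\eta_v(c+1,t)=v(t),\qquad \zeta_v(c+1,t+1)=v(t),\qquad \zeta_v(r,q+1)=v(q).
\]
For $r=c,\dots,1$ and $0\le t\le q$, define
\begin{align*}
\eta_v(r,t)&=\nu(r,t)+\max_{0\le s\le t}\bigl(\eta_v(r+1,s)-\nu(r,s)\bigr),\\
\zeta_v(r,t)&=\nu(r,t)+\max_{t\le s\le q}\bigl(\zeta_v(r+1,s+1)-\nu(r,s)\bigr).
\end{align*}
\end{definition}

Note that $\eta_v(r,0)=0$ and $\zeta_v(r,q)=v(q)$. Unwinding the recursions gives
\begin{equation}\label{eq:unwind}
\eta_v(1,j)=\max_{0\le i\le j}\bigl(v(i)+U_T(i,j)\bigr),\qquad
\zeta_v(1,j)\le\max_{j\le i\le q}\bigl(v(i)-D_T(j,i)\bigr).
\end{equation}

\begin{lemma}\label{lem:pot}
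On rows $1,\dots,c$ and times $0,\dots,q$, the following hold.
\begin{enumerate}
\item $0\le\Delta\zeta_v\le x\le\Delta\eta_v\le1$.
\item If $v'$ is a staircase with $\Delta v\le\Delta v'$, then $\Delta\eta_v\le\Delta\eta_{v'}$ and $\Delta\zeta_v\le\Delta\zeta_{v'}$.
\item Neither $\eta_v$ nor $\zeta_v$ decreases along a vertical step, and $\zeta_v$ does not increase along a diagonal step.
\item $\eta_v(c,t)\ge v(t)$ and $\zeta_v(c,t)\ge v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w^+=\max(w,0)$. Taking differences of the running maxima, we find
\begin{align*}
\Delta\eta_v(r,t)&=x(r,t)+\Bigl(\min_{0\le s<t}\ \sum_{u=s+1}^t\bigl(\Delta\eta_v(r+1,u)-x(r,u)\bigr)\Bigr)^+,\\
\Delta\zeta_v(r,t)&=x(r,t)-\Bigl(\min_{t\le s\le q}\ \sum_{u=t}^s\bigl(x(r,u)-\Delta\zeta_v(r+1,u+1)\bigr)\Bigr)^+.
\end{align*}
Both right sides are weakly increasing in the increments of row $r+1$, which gives (2) by downward induction on $r$. The sums with a single term show that
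\[
\Delta\eta_v(r,t)\le\max\bigl(x(r,t),\Delta\eta_v(r+1,t)\bigr),\qquad
\Delta\zeta_v(r,t)\ge\min\bigl(x(r,t),\Delta\zeta_v(r+1,t+1)\bigr),
\]
and (1) follows by the same induction. Taking $s=t$ in the definition gives $\eta_v(r,t)\ge\eta_v(r+1,t)$ and $\zeta_v(r,t)\ge\zeta_v(r+1,t+1)$. Together with (1), these prove (3) and (4).
\end{proof}

Now fix $n$ with $1\le n<q$ and $N_n(T)>0$, and put $h=q-n$. Since $n$ occurs in a first row, $h\ge c-1$. By Lemma~\ref{lem:basic}(3), we may choose
\begin{itemize}
\item for $0\le i\le h$, a rising path $R_i$ from $(c,i)$ to $(1,i+n)$ of weight $U_T(i,i+n)$;
\item for $h\le i\le q$, a falling path $F_i$ from $(1,i-h)$ to $(c,i)$ of weight $D_T(i-h,i)$.
\end{itemize}
Call a staircase $v$ \emph{adapted} if
\[
\kappa_s(s+n)\le\Delta v(s)\le\kappa_s(s+n-1)\qquad\text{for all } s\in[q].
\]

\begin{lemma}\label{lem:tight}
Let $v$ be adapted. Then $\eta_v=v(i)$ at the start of $R_i$, and $\eta_v$ changes along each step of $R_i$ by exactly the weight of that step. Likewise, $\zeta_v=v(i)$ at the end of $F_i$, and $\zeta_v$ changes along each step of $F_i$ by exactly the weight of that step.
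\end{lemma}

\begin{proof}
Fix $j$ with $n\le j\le q+n$, and consider $v(s)+\ell(s,j)$ as a function of $s$, where it is defined. Its increment from $s-1$ to $s$ is $\Delta v(s)-\kappa_s(j)$. By Proposition~\ref{prop:ell}(3), this is nonnegative for $s\le j-n$ and nonpositive for $s>j-n$. So the function is maximal at $s=j-n$. Taking $j=i+n$ and using \eqref{eq:unwind} and Proposition~\ref{prop:ell}(2), we get
\begin{align*}
\eta_v(1,i+n)&=v(i)+U_T(i,i+n)&&(0\le i\le h),\\
\zeta_v(1,i-h)&\le v(i)-D_T(i-h,i)&&(h\le i\le q).
\end{align*}
By Lemma~\ref{lem:pot}, $\eta_v$ starts at a value at least $v(i)$ on $R_i$, and its change along each step is at least the weight. Similarly, $\zeta_v$ ends at a value at least $v(i)$ on $F_i$, and its change along each step is at most the weight. The two displayed relations force equality throughout.
\end{proof}

\subsection{Counting rows}\label{sub:count}

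\begin{proposition}\label{prop:jump}
Let $1\le n<q$. If $N_{n+1}(T)\le a-1$, then $N_n(T)\le a+c-1$.
\end{proposition}

\begin{proof}
Suppose instead that $N_n(T)\ge a+c$. By Proposition~\ref{prop:ell}(3) and (4), there is an adapted staircase $v$ with $v(q)=a-1$. The staircase $v'$ with $\Delta v'(s)=\kappa_s(s+n-1)$ is also adapted. Put
\[
\sigma=v'-v,\qquad H=\eta_v-\zeta_v,\qquad A=\eta_{v'}-\eta_v,\qquad B=\zeta_{v'}-\zeta_v.
\]
Then $\sigma$ is a staircase with $\sigma(q)\ge c+1$. By Lemma~\ref{lem:tight},
\begin{equation}\label{eq:const}
A=\sigma(i)\text{ throughout }R_i,\qquad B=\sigma(i)\text{ throughout }F_i.
\end{equation}
By Lemma~\ref{lem:pot},
\begin{equation}\label{eq:incr}
\Delta A\ge0,\qquad 0\le\Delta B\le\Delta H\le1,\qquad \Delta B=0\text{ wherever }x=0.
\end{equation}

The vertex $(c,h)$ is the start of $R_h$ and the end of $F_h$. The vertex $(1,n)$ is the end of $R_0$ and the start of $F_q$. By Lemmas~\ref{lem:tight} and~\ref{lem:basic}(2), we have $\eta_v(1,n)=\nu(1,n)$ and $\zeta_v(1,n)=v(q)-a+\nu(1,n)$. Therefore
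\begin{equation}\label{eq:anchor}
H(c,h)=0,\qquad H(1,n)=1.
\end{equation}

Call a step a \emph{crossing} if it goes from a vertex with $H\le0$ to a vertex with $H\ge1$. In every row, Lemma~\ref{lem:pot} gives $H(r,0)\le0$ and $H(r,q)\ge a-v(q)=1$. So row $r$ has exactly one horizontal crossing, say $(r,p_r-1)\to(r,p_r)$. Call row $r$ \emph{full} if $x(r,p_r)=1$ and \emph{empty} otherwise. Put
\[
\alpha_r=A(r,p_r),\qquad \beta_r=B(r,p_r-1),\qquad z=\sigma(h).
\]
We will assign a different row to each integer $e$ with $0\le e\le z$ or $z<e<\sigma(q)$.

\smallskip
\textbf{Case $0\le e\le z$.} Choose $i\le h$ with $\sigma(i)=e$. By \eqref{eq:incr} and \eqref{eq:anchor}, $H\le0$ at the start of $R_i$ and $H\ge1$ at its end. Along a vertical step of $R_i$, $\eta_v$ is constant and $\zeta_v$ does not decrease. Hence every crossing of $R_i$ is horizontal. On such a crossing, $x=\Delta\eta_v=1$. Thus $R_i$ crosses in a full row $r$ with $\alpha_r=e$, and we may define
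\[
r_e=\max\{r:\ r\text{ is full and }\alpha_r\le e\}.
\]

We claim that $r_e<r_{e+1}$ for $e<z$. Take a path $R_i$ on which $A=e+1$. Its first vertex in row $r_e$ has $A>\alpha_{r_e}$, so it lies to the right of $(r_e,p_{r_e})$ and has $H\ge1$. The path has therefore already crossed, in a full row $r>r_e$ with $\alpha_r=e+1$. This proves the claim, so $r_0,\dots,r_z$ are distinct.

\smallskip
\textbf{Case $z<e<\sigma(q)$.} We find a row $s\notin\{r_0,\dots,r_z\}$ with $\beta_s=e$. Choose $i$ with $\sigma(i)=e$, so that $h<i<q$. By \eqref{eq:const},
\[
B(1,i-h)=e<B(1,n),\qquad B(c,i)=e>B(c,h).
\]
Since $\Delta B\le\Delta H$, equation \eqref{eq:anchor} shows that $H\le0$ at the start of $F_i$ and $H\ge1$ at its end. Consider a crossing of $F_i$.

If it is horizontal, in row $r$, then $x=\Delta\zeta_v=0$ on it. So $r$ is empty and $\beta_r=e$, and we take $s=r$.

Otherwise it is a diagonal step $(r,t-1)\to(r+1,t)$. Along this step $\zeta_v$ is constant, while
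\[
\eta_v(r+1,t)\le\eta_v(r,t)\le\eta_v(r,t-1)+1.
\]
Both inequalities must be equalities, and $H(r,t-1)=0$ and $H(r+1,t)=1$. In particular, $p_{r+1}\le t\le p_r$. The function $H$ is constant in row $r$ from time $t-1$ to time $p_r-1$, and in row $r+1$ from time $p_{r+1}$ to time $t$. By \eqref{eq:incr}, so is $B$. Hence
\[
\beta_r=e=B(r+1,p_{r+1}).
\]
If row $r+1$ is empty, then $\beta_{r+1}=e$ by \eqref{eq:incr}, and we take $s=r+1$. Suppose row $r+1$ is full. Since $\eta_v(r+1,t)=\eta_v(r,t)$ and $\eta_{v'}(r+1,t)\le\eta_{v'}(r,t)$, we have
\[
\alpha_{r+1}\le A(r+1,t)\le A(r,t)\le\alpha_r.
\]
By the maximality in their definition, none of $r_0,\dots,r_z$ equals $r$. We take $s=r$.

\smallskip
The rows found in the second case are distinct from one another, because their values of $\beta$ differ. In total we have found at least $\sigma(q)\ge c+1$ distinct rows, which is impossible.
\end{proof}

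\begin{proof}[Proof of Theorem~\ref{thm:word}]
If $m<q$, apply Proposition~\ref{prop:jump} with $n=m$. If $m=q$, then all $q$ of the numbers $N_n(T)$ are at least $a$, by Proposition~\ref{prop:ell}(4). Their sum is $qa$, so $N_m(T)=a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:word}]
By Theorem~\ref{thm:bij}, we may work with tableaux. By Proposition~\ref{prop:ell}(1), the numbers $N_n(T)$ are constant on each orbit, and so is the label $m$ of Theorem~\ref{thm:word}. Send $T$ to the word $w_0\cdots w_{q-1}$ in which $w_i=1$ exactly when $m$ lies in the first row of $\pro^i(T)$. This word has $N_m(T)$ ones, and promotion rotates it, again by Proposition~\ref{prop:ell}(1).
\end{proof}

\section{A converse: constructing short orbits}\label{sec:converse}
Corollary~\ref{cor:word} restricts the possible orbit sizes. In this section, we show that the restriction is sharp. We first construct orbits of size two, and then enlarge the box one side at a time.

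\subsection{Orbits of size two}

\begin{lemma}\label{lem:two}
Suppose $a+b+c=2d+1$ and $a,b,c\le d$. Then rowmotion on $J(B_{a,b,c})$ has an orbit of size $2$.
\end{lemma}

\begin{proof}
Give the box coordinates $(i,j,k)$ with $0\le i<a$, $0\le j<b$, $0\le k<c$, and rank $i+j+k$. We will color rank $d-1$ with two colors so that every element of rank $d-2$ has upper covers of both colors and every element of rank $d$ has lower covers of both colors.

This suffices. Let $C$ and $C'$ be the color classes, and let $K$ consist of the elements of rank at most $d-2$. The minimal elements outside $K\cup C$ form the set $C'$, and $C'$ generates the ideal $K\cup C'$. The same holds with the colors exchanged. So rowmotion exchanges the distinct ideals $K\cup C$ and $K\cup C'$.

Each point of rank $d-1$ can be written uniquely as
\[
(i,j,k)=(d-b-Y+Z,\ d-c-Z+X,\ d-a-X+Y)
\]
with $X,Y,Z$ integers and $\min(X,Y,Z)=0$. Color it by the parity of $X+Y+Z$. Adding $(0,1,-1)$ to the point changes $X+Y+Z$ by $1$ if $\min(Y,Z)=0$, and by $-2$ otherwise. The construction is cyclically symmetric, so analogous statements hold for $(-1,0,1)$ and $(1,-1,0)$.

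An element of rank $d-2$ has at most one maximal coordinate, since, for instance, $a+b-2\ge d-1$. An element of rank $d$ has at most one zero coordinate. So each of these elements has two or three neighbors in rank $d-1$.

If there are three, they form a triangle whose sides are the three vectors above. The changes in $X+Y+Z$ around the triangle sum to zero, so they are $1,1,-2$ in some order, and both colors occur.

If there are two, we may assume by cyclic symmetry that they differ by $(0,1,-1)$ and have $i=a-1$ or $i=0$. We must check that $\min(Y,Z)=0$ at such a point. If not, then $X=0$. When $i=a-1$, we have $Z-Y=d-c$, so $j=-Y<0$. When $i=0$, we have $Y-Z=d-b$, so $k=c-1+Z\ge c$. Both are impossible.
\end{proof}

\subsection{Enlarging the box}
The next lemma uses the deflation of tableaux introduced by H.~Mandel and Pechenik~\cite{MP}.

\begin{lemma}\label{lem:inflate}
Let $q=dg$, and suppose $J(B_{a,b,c})$ has a rowmotion orbit of size dividing $g$. Then the box obtained by adding $d$ to any one of $a,b,c$ has an orbit of size exactly $g+1$.
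\end{lemma}

\begin{proof}
By symmetry, we may assume the side is $b$. By Theorem~\ref{thm:bij}, some $T\in\inc{q}{c\times a}$ is fixed by $\pro^g$.

A tableau is determined by its binary content and its \emph{deflation}. The latter is obtained by renumbering the $p$ labels that occur as $1,\dots,p$ in order, and is regarded as an element of $\inc{p}{c\times a}$. By the jeu de taquin description, promotion rotates the content, promotes the deflation if the label $1$ occurs, and fixes the deflation otherwise.

The content of $T$ thus consists of $d$ copies of a word of length $g$. Let $f$ be the number of ones in that word, so $1\le f\le g$. The deflation of $T$ is fixed by $\pro^f$. Let $T'\in\inc{q+d}{c\times a}$ have the same deflation as $T$, and content $(1^f0^{g+1-f})^d$. Then $\pro^{g+1}(T')=T'$. The content of $T'$ has least period $g+1$, so the orbit has exactly this size. Now apply Theorem~\ref{thm:bij} to $B_{a,b+d,c}$.
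\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:orbits}
Suppose $c\le a,b$ and $q=dg$, with $d,g$ positive integers. The following are equivalent.
\begin{enumerate}
\item Some rowmotion orbit on $J(B_{a,b,c})$ has a size $k$ for which $\gcd(k,q)$ divides $g$.
\item Some rowmotion orbit on $J(B_{a,b,c})$ has size dividing $g$.
\item The integer $d$ divides one of $a,a+1,\dots,a+c-1$.
\end{enumerate}
When these hold, there is an orbit of size exactly $g$, except possibly when $g=4$ and $c>d$.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), and apply Corollary~\ref{cor:word} to an ideal in the orbit. Its word is fixed by rotation through $k$ places and through $q$ places, hence through $g$ places. So its number of ones is a multiple of $d$. This proves (3).

Assume (3). Let $a_0,b_0,c_0\in[d]$ be congruent to $a,b,c$ modulo $d$. Their sum is congruent to $1$ and lies between $3$ and $3d$, so it is $2d+1$ or $d+1$.

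\smallskip
\textbf{Case $a_0+b_0+c_0=2d+1$.} By Lemma~\ref{lem:two}, $B_{a_0,b_0,c_0}$ has an orbit of size $2=(a_0+b_0+c_0-1)/d$. Repeated use of Lemma~\ref{lem:inflate} gives an orbit of size exactly $g$ for $B_{a,b,c}$.

\smallskip
\textbf{Case $a_0+b_0+c_0=d+1$.} If $c\le d$, then $c=c_0$, and the residues of $a,\dots,a+c-1$ are $a_0,\dots,d-b_0$. None is divisible by $d$, contrary to (3). So $a,b,c$ all exceed $d$. The box with sides $a_0+d$, $b_0+d$, $c_0+d$ has side sum $4d+1$ and no side longer than $2d$. By Lemma~\ref{lem:two}, it has an orbit of size $2$, and $2$ divides $4=4d/d$.

If this box is $B_{a,b,c}$, then $g=4$ and $c>d$, and (2) holds. Otherwise, we reach $B_{a,b,c}$ by applying Lemma~\ref{lem:inflate} at least once, which gives an orbit of size exactly $g$.
\end{proof}

\begin{corollary}\label{cor:cf}
Suppose $c\le a,b$, and consider rowmotion on $J(B_{a,b,c})$.
\begin{enumerate}
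\item Every orbit size is a multiple of $q$ if and only if $\gcd\bigl(q,\,a(a+1)\cdots(a+c-1)\bigr)=1$.
\item The smallest orbit size is $q/\max_{0\le i<c}\gcd(q,a+i)$.
\item Every orbit size is a multiple of an orbit size that divides $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given an orbit of size $k$, apply Theorem~\ref{thm:orbits} with $g=\gcd(k,q)$. It yields an orbit whose size divides both $k$ and $q$, proving (3). It also shows that $q/\gcd(k,q)$ divides $\gcd(q,a+i)$ for some $0\le i<c$. Conversely, for each such $i$, it gives an orbit of size dividing $q/\gcd(q,a+i)$. These two facts prove (1) and (2).
\end{proof}

\begin{remark}
Theorem~\ref{thm:orbits} lists all divisors of $q$ that are orbit sizes, with one exception. When $4\mid q$ and $a,b,c>q/4$, there is an orbit of size $2$, and we have not decided in general whether there is also one of size $4$. Our results do not bound orbit sizes from above.
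\end{remark}

\end{document}
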